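# A provably efficient Monte Carlo algorithm for quantum dimer and ice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard local constraints can keep a quantum system critical at every high temperature, and they split its configurations into sectors that local dynamics cannot connect. The sweeping cluster algorithm and its extensions respect these constraints, but no bound on their relaxation time is known. We give a stochastic series expansion algorithm that is exact and ergodic over all sectors at every temperature. Above an explicit temperature that does not depend on the system size, we prove that it relaxes in polynomial time. This holds for ring-exchange models with a U(1) Gauss law on any graph, including bipartite quantum dimer models and quantum spin ice. A variant approximates the partition function in polynomial time even when there is a sign problem. Unless NP = RP, neither the temperature condition nor the ring form of the interaction can be dropped.

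## I. Introduction

The low-energy states of many frustrated magnets obey a hard local rule, such as one dimer per site in the quantum dimer model (QDM) [1]. These rules produce emergent gauge fields, and they also obstruct simulation. Yan, Wu, Liu, Syljuåsen, Lou and Chen [2] introduced the sweeping cluster algorithm, a finite-temperature quantum Monte Carlo method that works directly with dimer configurations. It stays in one winding sector, and the evidence for its efficiency is numerical. Yan [3] and Dabholkar, Sreejith and Alet [4] later added loop moves that change the sector. None of these works bounds the relaxation time at any temperature.

For unconstrained spins, high temperature is known to be easy, because one can expand around a product state [5,6]. Under a hard constraint there is no such starting point. At infinite temperature the bipartite QDM is already the problem of approximating the permanent, solved by Jerrum, Sinclair and Vigoda [7]. On the square lattice, simulations find power-law correlations throughout the high-temperature phase [4]. Recent algorithms for matroid intersection [8,9] greatly extend Ref. [7], but they require exact log-concavity or curvature conditions, which arbitrarily weak interactions can violate.

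In this paper we construct a stochastic series expansion (SSE) [10] algorithm with a proven polynomial relaxation time at high temperature. The sweeping cluster update can be included as one of its moves. Following the strategy of Chen and Liu [8], we soften the constraint, bound the gap by a Bochner identity, and tune fields until the constraint holds at least half of the time. The new step controls the quantum fluctuations. They generate interactions only on sets of links within which a defect can travel between any two sites. This lets us absorb every interaction term into the positive terms of the identity.

Besides the QDM on square, honeycomb, cubic and arbitrary bipartite graphs, the result covers bipartite quantum loop models, quantum square ice, the ring-exchange model of pyrochlore spin ice [11], and spin-1/2 U(1) quantum link models [12]. To our knowledge, it is the first polynomial-time guarantee for these models at a size-independent finite temperature. All results are analytical.

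## II. Numerical method

Consider a simple graph with $n$ sites and $m$ links. A basis state $\sigma$ puts an arrow on each link, and we regard $\sigma$ as a set of arrows. Given integers $d(v)$, define the charge

$$q_v(\sigma)=\#\{\text{arrows of }\sigma\text{ leaving }v\}-d(v).$$

Physical states satisfy the Gauss law $q=0$. We assume that one exists, which a maximum-flow computation decides.

The plaquettes are any family of $N_p$ cycles of length at most $\ell$, where $\ell\ge3$, such that each link lies in at most $s$ of them. Let $|p^\pm\rangle$ be the two states in which the arrows circulate around $p$. The Hamiltonian is $H=\sum_p h_p$, with

$$h_p=-\big(t_p|p^+\rangle\langle p^-|+\text{H.c.}\big)+V_p\big(|p^+\rangle\langle p^+|+|p^-\rangle\langle p^-|\big). \tag{1}$$

It conserves every $q_v$. Put $J=\max_p(|t_p|+|V_p|)$.

To obtain the QDM on a bipartite graph, draw dimers as arrows from sublattice A to B, and empty links as arrows from B to A. Take $d=1$ on A and $d=\deg-1$ on B. The circulating plaquettes are then the flippable ones.

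The partition function, including all sectors, is

$$Z=\sum_{\sigma:\,q(\sigma)=0}W(\sigma),\qquad W(\sigma)=\langle\sigma|\mathrm e^{-\beta H}|\sigma\rangle>0 .$$

We allow all $2^m$ arrow states and give them the weights

$$\pi(\sigma)=W(\sigma)\,g(q(\sigma)),\qquad g(q)=\prod_v \zeta^{|q_v|}\mathrm e^{\theta_vq_v},\qquad 0<\zeta\le1. \tag{2}$$

Measurements are taken only when $q=0$, so $\zeta$ and the fields $\theta_v$ introduce no bias.

Suppose first that all $t_p\ge0$. Then $H_p=J-h_p$ has nonnegative entries and row sums at most $2J$. Split it into its diagonal and off-diagonal parts, and expand $\exp(\beta\sum_pH_p)$ into strings of these two types of operator.

Two operators are adjacent if their plaquettes share a link. A *cluster* $x$ is a connected component of the string, with its internal order retained. It covers $|x|$ links. A cluster of $k$ operators has weight

$$u_\sigma(x)=\frac{\beta^k}{k!}\,\langle\sigma|\text{ordered product of the operators of }x|\sigma\rangle .$$

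A configuration consists of $\sigma$ and a set $\omega$ of link-disjoint clusters. Summing over the multinomial number of ways to interleave the clusters gives its weight,

$$\mu(\sigma,\omega)=g(q(\sigma))\prod_{x\in\omega}u_\sigma(x),\qquad \sum_\omega\mu(\sigma,\omega)=\mathrm e^{\beta JN_p}\pi(\sigma). \tag{3}$$

A link is *free* if no cluster covers it. There are two moves, and each begins by choosing a link uniformly at random.

**Move A.** If the link is free, reverse its arrow with probability $\min(1,g(q_{\rm new})/g(q_{\rm old}))$.

**Move B.** If a cluster $x$ covers the link, propose to delete $x$. Otherwise, draw trial operators from independent Poisson processes on $[0,1]$, with intensity $\rho=1/(4s\ell)$ for each plaquette and each type. Generate only the component $x$ that covers the chosen link. If it is nonempty and all its links are free, propose to insert it. The probability of generating $x$ is

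$$\nu(x)=\rho^k\mathrm e^{-2\rho N(x)}/k!,$$

where $N(x)\le ks\ell$ counts the plaquettes that contain a link of $x$. Accept with probability

$$P_{\rm ins}=\min\Big(1,\frac{u_\sigma(x)}{\nu(x)}\Big),\qquad P_{\rm del}=\min\Big(1,\frac{\nu(x)}{u_\sigma(x)}\Big). \tag{4}$$

Move B adapts the polymer dynamics and percolation sampler of Refs. [6,13]. Its growth is dominated by a branching process with mean offspring $2\rho s\ell=1/2$. Charging each deletion to the earlier insertion, both moves cost $O(1)$ expected operations for fixed $s,\ell$.

One step performs, with probability $1/4$ each, move A, move B, nothing, or an optional further update that is reversible for $\mu$. The last may be the sweeping cluster update [2] for the operators $H_p$, applied when $q=0$ to a uniformly random interleaving of the clusters. Our bounds do not need it.

We take $\zeta=1/(8n)$ and tune the fields before the production run. Starting from $\theta=0$, estimate $\langle q\rangle$ by a sample mean $\bar q$ with Euclidean error at most $\zeta/4$. Stop if $\|\bar q\|\le3\zeta/4$. Otherwise replace

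$$\theta\to\theta-\bar q/(4m^2) \tag{5}$$

and repeat.

For negative or complex $t_p$, the weights (3) need not be positive. We then use single-link Metropolis updates for $\pi$ itself, evaluating $W$ by the linked-cluster expansion derived below.

## III. Results

Our temperature condition is

$$\beta J\le\frac1{10\,s\ell^2}. \tag{6}$$

For the square-lattice QDM with $t=1$ it reads $T\ge320(1+|V|)$. The constant is not optimized.

**Theorem 1.** *Let all $t_p\ge0$.*

*(i) For every $\beta>0$, the SSE chain is reversible and irreducible on the support of $\mu$. Conditioned on $q=0$, its stationary law is the exact SSE ensemble over all sectors.*

*(ii) Under (6), its spectral gap is at least $\zeta^2/(52m^2)$ for all $\theta$. For $\zeta=1/(8n)$ the relaxation time is therefore $O(m^2n^2)$ steps.*

*(iii) Under (6), with $s,\ell$ fixed and $\zeta=1/(8n)$, the iteration (5) finds fields for which $\Pr(q=0)\ge1/2$, in polynomial time and with high probability.*

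**Theorem 2.** *Fix $s,\ell$, assume (6), and allow arbitrary complex $t_p$. In time polynomial in the input size and $1/\varepsilon$, a randomized algorithm estimates $Z$ to relative error $\varepsilon$ with probability at least $3/4$. It also samples physical states from $W(\sigma)/Z$ to total variation error $\varepsilon$.*

**Theorem 3.** *Unless NP = RP, no randomized polynomial-time algorithm approximates $Z$ within a factor of 2 in either of the following cases.*

*(i) The QDM with $t=1$ and any fixed $V<1$, at a sufficiently large constant $\beta$, on bipartite graphs of maximum degree three whose plaquettes are all the 4-cycles.*

*(ii) Any fixed $\beta>0$, on graphs of maximum degree three, if (1) is replaced by unit-strength diagonal couplings between disjoint pairs of links, each pair joined by a third link.*

We first determine the structure of $W$. We then derive the gap and the probability of the constraint, and finally prove the hardness statements.

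A *partial state* $\tau$ has arrows on only some links. Define $W(\tau)$ using the plaquettes contained in those links, and define $q(\tau)$ and $\pi(\tau)$ as before. Inclusion–exclusion gives unique real numbers $\phi_X$ such that

$$\ln W(\tau)=\sum_{X\subseteq\tau}\phi_X \tag{7}$$

for all $\tau$. A set of arrows is *strongly connected* if it contains a directed path from each of its sites to every other. Set

$$a=\frac3{4\ell^2}\le\frac1{12},\qquad b=\frac1\ell+2a .$$

**Lemma 1.** *Under (6), $\phi_X=0$ unless $X$ is strongly connected and its links are those of a connected set of plaquettes. For every arrow $e$,*

$$\sum_{X\ni e}|\phi_X|\,\mathrm e^{b|X|}\le a. \tag{8}$$

*In particular, adding or removing one arrow changes $\ln W$ by at most $a$.*

*Proof.* Expand in powers of the $h_p$ and split each string into connected components. This writes $W(\tau)$ as a sum of $\prod_iw(X_i)$ over families of disjoint sets $X_i\subseteq\tau$, where

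$$w(X)=\sum_{k\ge1}\frac{(-\beta)^k}{k!}\sum_{p_1,\dots,p_k}\langle X|h_{p_1}\cdots h_{p_k}|X\rangle .$$

The inner sum runs over connected sequences that cover exactly the links of $X$. Reversing the sequences shows that $w(X)$ is real.

Reversing a directed cycle does not change which sites can reach which. In a nonzero term, each $p_i$ circulates at some stage, so its sites are mutually reachable already in $X$. The plaquettes form a connected set, so $X$ is strongly connected.

Now fix a sequence and choose the diagonal or off-diagonal part of each $h_{p_i}$. This determines which links have been reversed at each stage. The requirement that $p_i$ circulate then fixes the relative directions of its links in $X$. By connectedness, at most one $X$ containing a given arrow $e$ contributes. Hence the sequences that use exactly the plaquette set $\gamma$ contribute at most $(\mathrm e^{\beta J}-1)^{|\gamma|}$ to $\sum_{X\ni e}|w(X)|$.

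Each plaquette has at most $s\ell$ neighbors. Counting rooted trees, by induction on their depth, shows that the sum of $z^{|\gamma|}$ over connected sets containing a given plaquette is at most $y$ whenever $z(1+y)^{s\ell}\le y$. Taking $y=a/s$ gives

$$\sum_{\gamma\text{ covering a given link}}z^{|\gamma|}\le a,\qquad z=\frac as\,\mathrm e^{-a\ell}. \tag{9}$$

By (6), $\mathrm e^{\beta J}-1\le0.101/(s\ell^2)$. Since $\tfrac34\mathrm e^{-1-3/\ell}>0.101$, we obtain

$$(\mathrm e^{\beta J}-1)\,\mathrm e^{(a+b)\ell}\le z. \tag{10}$$

With $|X|\le\ell|\gamma|$, this gives $\sum_{X\ni e}|w(X)|\mathrm e^{(a+b)|X|}\le a$ for every $e$.

This is the hypothesis of the Kotecký–Preiss theorem [14] for polymers that are incompatible when they share an arrow, with single arrows included as polymers of weight zero. The theorem expresses $\ln W(\tau)$ as a sum of terms $\Phi(C)$, independent of $\tau$, over overlap-connected families $C$ of polymers in $\tau$. It also gives

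$$\sum_{C\text{ covering }e}|\Phi(C)|\exp\Big(b\sum_{X\in C}|X|\Big)\le a .$$

An overlap-connected union of strongly connected sets is strongly connected. Grouping the families by their union proves the lemma. ∎

Let $o(e)$ be the site that arrow $e$ leaves, and let $\delta_v$ be the unit vector at $v$. Write $\sigma-e$ for $\sigma$ with $e$ removed, and $\sigma^e$ for $\sigma$ with that link reversed. For a real function $\Psi$, put

$$\nabla_e\Psi(\sigma)=\Psi(\sigma^e)-\Psi(\sigma),\qquad c_e=\frac{W(\sigma-e)}{W(\sigma)},\qquad L_v\Psi=\sum_{e\in\sigma:\,o(e)=v}c_e\nabla_e\Psi .$$

The next lemma is the central estimate. For $W=1$ it follows from a discrete Bochner identity of the kind used in Refs. [8,15].

**Lemma 2.** *Suppose that $W$ satisfies the conclusions of Lemma 1. For any positive function $g$ on $\mathbb Z^n$ and any $\Psi$, we have $\mathcal B\ge\mathcal C/2$, where*

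$$\mathcal B=\sum_\sigma W(\sigma)\sum_{v,v'}g(q-\delta_v-\delta_{v'})\,L_v\Psi\,L_{v'}\Psi,$$

$$\mathcal C=\sum_\sigma W(\sigma)\sum_{e\in\sigma}g(q-2\delta_{o(e)})\,c_e^2(\nabla_e\Psi)^2 .$$

*Proof.* Expand $\mathcal B$ over ordered pairs of arrows $e,e'\in\sigma$. The terms with $e=e'$ give $\mathcal C$. Applying (7) to the others gives

$$\mathcal B=\mathcal C+\sum_\sigma\sum_{e\ne e'}\pi(\sigma-e-e')\,\mathrm e^{-\Phi_{ee'}}\,\nabla_e\Psi\,\nabla_{e'}\Psi,\qquad \Phi_{ee'}=\sum_{X:\,e,e'\in X\subseteq\sigma}\phi_X .$$

First replace $\mathrm e^{-\Phi_{ee'}}$ by 1. The remaining weight does not depend on the directions of the two links. Summed over their four direction choices, $\nabla_e\Psi\nabla_{e'}\Psi$ gives $(\nabla_{e'}\nabla_e\Psi)^2$. The double sum thus becomes $\mathcal S/4$, with

$$\mathcal S=\sum_\sigma\sum_{e\ne e'}\pi(\sigma-e-e')(\nabla_{e'}\nabla_e\Psi)^2 .$$

Since $|\Phi_{ee'}|\le a$, we have $|\mathrm e^{-\Phi_{ee'}}-1|\le\mathrm e^a|\Phi_{ee'}|$. Using $2|xy|\le x^2+y^2$ and the symmetry in $e,e'$, the error of the replacement is at most

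$$\mathcal R=\mathrm e^a\sum_e\sum_{X\ni e}|\phi_X|\sum_{e'\in X-e}\ \sum_{\sigma\supseteq X}\pi(\sigma-e-e')\,(\nabla_e\Psi(\sigma))^2. \tag{11}$$

It suffices to prove $\mathcal R\le\mathcal C/2+\mathcal S/4$.

Fix $X,e,e'$. By strong connectivity there is a shortest directed path $e_1,\dots,e_k$ in $X$ from $o(e')$ to $o(e)$. It does not use $e$, so $0\le k<|X|$. Let $\sigma_j$ be $\sigma$ with $e_1,\dots,e_j$ reversed. Telescoping and Cauchy–Schwarz give

$$(\nabla_e\Psi(\sigma))^2\le(2+4k)\Big[\tfrac12(\nabla_e\Psi(\sigma_k))^2+\tfrac14\sum_{j=1}^k(\nabla_{e_j}\nabla_e\Psi(\sigma_{j-1}))^2\Big]. \tag{12}$$

The first square on the right occurs in $\mathcal C$, and the others occur in $\mathcal S$. Reversing a path changes the charge only at its ends, so

$$q(\sigma-e-e')=q(\sigma_{j-1}-e-e_j)=q(\sigma_k)-2\delta_{o(e)} .$$

Therefore **all these terms carry exactly the same factor $g$**, however strongly charges are penalized.

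It remains to compare their factors of $W$. Counting arrow additions and removals gives

$$W(\sigma-e-e')\le\mathrm e^{2ja}\,W(\sigma_{j-1}-e-e_j),$$

$$W(\sigma-e-e')\le\mathrm e^{(2k+2)a}\,W(\sigma_k)\,c_e(\sigma_k)^2 .$$

Let $\mathcal C_e$ and $\mathcal S_e$ be the parts of $\mathcal C$ and $\mathcal S$ with first arrow $e$. Each map $\sigma\mapsto\sigma_j$ is injective, and the $e_j$ are distinct. The innermost sum of (11) is therefore at most

$$(2+4k)\,\mathrm e^{2a|X|}\,(\mathcal C_e/2+\mathcal S_e/4).$$

If an arrow of $X$ starts at distance $k$ from $o(e)$, then arrows of $X$ start at every smaller distance too. Thus $\sum_{e'}k\le|X|(|X|-1)/2$, and so $\sum_{e'\ne e}(2+4k)\le2|X|^2$. By (8) and $x^2\mathrm e^{-x/\ell}\le4\ell^2\mathrm e^{-2}$, the total coefficient of $\mathcal C_e/2+\mathcal S_e/4$ is at most

$$2\mathrm e^a\sum_{X\ni e}|\phi_X|\,|X|^2\mathrm e^{2a|X|}\le8a\ell^2\mathrm e^{a-2}=6\,\mathrm e^{a-2}<1 .$$

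Summing over $e$ completes the proof. ∎

Below, a hat denotes normalization to a probability distribution, and $\sum_{\rm pairs}$ runs over unordered pairs $\{\sigma,\sigma^e\}$.

**Lemma 3.** *Let $W$ be as in Lemma 2 and $g$ as in (2).*

*(a) For every function $f$,*

$$\operatorname{Var}_{\hat\pi}f\le2\zeta^{-2}\sum_{\rm pairs}\min(\hat\pi(\sigma),\hat\pi(\sigma^e))\,(\nabla_ef)^2. \tag{13}$$

*(b) If $\zeta\le1/8$ and $|\langle q_v\rangle|\le\zeta$, then $\Pr(q_v\ne0)\le4\zeta$.*

*Proof.* Whenever $g$ is a product of positive log-concave functions of the individual $q_v$, all real $y_v$ satisfy

$$\frac1{g(q)}\Big(\sum_vg(q-\delta_v)y_v\Big)^2\ge\sum_{v,v'}g(q-\delta_v-\delta_{v'})y_vy_{v'}. \tag{14}$$

Indeed, the coefficients agree for $v\ne v'$, and log-concavity compares them for $v=v'$. Introduce the auxiliary generator

$$\mathcal L\Psi=\sum_v\frac{g(q-\delta_v)}{g(q)}L_v\Psi=\sum_{e\in\sigma}\frac{\pi(\sigma-e)}{\pi(\sigma)}\nabla_e\Psi .$$

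It is irreducible and reversible for $\pi$, so its range consists of all functions of mean zero.

(a) Take $f$ of mean zero, solve $-\mathcal L\Psi=f$, and put $Q=\sum_\sigma\pi f^2$. Equation (14) and Lemma 2 give $Q\ge\mathcal B\ge\mathcal C/2$. Since $g(q)g(q-2\delta_v)\ge\zeta^2g(q-\delta_v)^2$,

$$2Q\ge\mathcal C\ge\zeta^2\sum_{\rm pairs}\frac{\pi(\sigma-e)^2(\nabla_e\Psi)^2}{\min(\pi(\sigma),\pi(\sigma^e))}.$$

Summation by parts gives $Q=\sum_{\rm pairs}\pi(\sigma-e)\nabla_ef\,\nabla_e\Psi$. By Cauchy–Schwarz,

$$Q^2\le2\zeta^{-2}Q\sum_{\rm pairs}\min(\pi(\sigma),\pi(\sigma^e))(\nabla_ef)^2 ,$$

which is (13).

(b) We derive log-concavity from the Bochner inequality, an idea used for mixed volumes in Ref. [16]. For any $g$ allowed in (14), let $A_j=\sum_\sigma W(\sigma)g(q-j\delta_v)$. Choose $\Psi$ so that

$$\mathcal L\Psi+g(q-\delta_v)/g(q)=A_1/A_0 .$$

Apply (14) with $y_{v'}=L_{v'}\Psi+\mathbf 1_{v'=v}$, multiply by $W$, and sum over $\sigma$:

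$$\frac{A_1^2}{A_0}\ge\mathcal B+A_2+2\sum_\sigma\sum_{e\in\sigma}W(\sigma-e)\,g\big(q(\sigma-e)-\delta_v\big)\nabla_e\Psi .$$

The last sum cancels between $\sigma$ and $\sigma^e$. Since $\mathcal B\ge0$, we get $A_1^2\ge A_0A_2$.

Let $M(r)$ be the total weight of the states with $q_v=r$, omitting the factor of $g$ at $v$. It is positive exactly on an interval containing 0. Choose that factor to be $\eta^{|q_v-r|}$ and let $\eta\to0$. Then $A_j\to M(r+j)$, so $M$ is log-concave.

The law $P(r)\propto M(r)\zeta^{|r|}\mathrm e^{\theta_vr}$ of $q_v$ is therefore log-concave, and $P(1)P(-1)\le\zeta^2P(0)^2$. On at least one side, say the negative one, $P(-1)\le\zeta P(0)$. Hence $P(-r)\le\zeta^r$ for all $r\ge1$, and

$$\Pr(q_v\neq0)\le\langle|q_v|\rangle\le|\langle q_v\rangle|+\frac{2\zeta}{(1-\zeta)^2}\le4\zeta .\qquad∎$$

**Proof of Theorem 1.** (i) Reversing a free link changes no cluster weight, so move A obeys detailed balance. A cluster can be inserted or deleted from any of its $|x|$ links, and $\nu(x)$ is the same for each. Thus (4) also obeys detailed balance. Any two configurations are joined by deleting all clusters, reversing links, and inserting clusters. Finally, $g(0)=1$, so (3) is the physical SSE weight when $q=0$.

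(ii) Let $\mathcal D_A$ and $\mathcal D_B$ be the Dirichlet forms of the two moves under $\hat\mu$ when every link is selected at rate one. The Dirichlet form of the full chain is at least $(\mathcal D_A+\mathcal D_B)/(4m)$.

Fix $\sigma$. By (6),

$$u_\sigma(x)\le(2\beta J)^k/k!\le(\rho\,\mathrm e^{-1/2})^k/k!\le\nu(x).$$

Move B therefore deletes $x$ at rate $|x|$, and inserts it on free links at rate $|x|u_\sigma(x)$. Equations (6) and (10) give $\mathrm e^{2\beta J}-1\le2.02\,z/\mathrm e\le3z/4$. Using (9) and $k(3/4)^k\le2$, we find

$$\sum_{x\text{ covering a given link}}|x|\,u_\sigma(x)\le\sum_\gamma\ell|\gamma|\,(\mathrm e^{2\beta J}-1)^{|\gamma|}\le2\ell a\le\tfrac12. \tag{15}$$

Couple two copies that differ by one cluster $x$, making the same move whenever it is possible in both. They merge at rate at least $|x|$. They acquire a further disagreement only by inserting a cluster that overlaps $x$, which by (15) occurs at rate at most $|x|/2$. By path coupling, the expected number of disagreeing clusters contracts at rate at least one, and this rate bounds the spectral gap from below [17]. Thus

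$$\sum_\sigma\hat\pi(\sigma)\operatorname{Var}(f\,|\,\sigma)\le\mathcal D_B. \tag{16}$$

Put $\bar f(\sigma)=\langle f\,|\,\sigma\rangle$. By (15), a given link is free with conditional probability at least $1/2$. Given that the link of $e$ is free, $\omega$ has the same law $\kappa$ under $\sigma$ and under $\sigma^e$. In particular $\hat\mu(\sigma,\omega)\ge\hat\pi(\sigma)\kappa(\omega)/2$, and likewise for $\sigma^e$. Write

$$\nabla_e\bar f=[\bar f(\sigma^e)-f(\sigma^e,\omega)]+[f(\sigma^e,\omega)-f(\sigma,\omega)]+[f(\sigma,\omega)-\bar f(\sigma)].$$

Square this, average over $\kappa$, and sum over pairs. Each $\sigma$ belongs to $m$ pairs, so (16) gives

$$\sum_{\rm pairs}\min(\hat\pi(\sigma),\hat\pi(\sigma^e))(\nabla_e\bar f)^2\le6(\mathcal D_A+m\mathcal D_B).$$

The law of total variance, with (13) and (16), now yields

$$\operatorname{Var}_{\hat\mu}f\le12\zeta^{-2}(\mathcal D_A+m\mathcal D_B)+\mathcal D_B\le13m\zeta^{-2}(\mathcal D_A+\mathcal D_B).$$

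This proves (ii).

(iii) Let $F(\theta)=\ln\sum_\sigma\pi(\sigma)$. Its gradient is $\langle q\rangle$. Its Hessian is the covariance of $q$, which has norm at most $4m^2$ because $\sum_v|q_v|\le2m$. Since $|\ln W|\le am$ and a physical state exists,

$$F(0)-\inf F\le m(\ln2+2a)\le m.$$

When (5) is applied, $\|\bar q\|>3\zeta/4$, so $\nabla F\cdot\bar q\ge\frac23\|\bar q\|^2$. Taylor's theorem shows that $F$ drops by at least

$$\frac{\|\bar q\|^2}{24m^2}\ge\frac{3\zeta^2}{128m^2}.$$

There are thus at most $43m^3/\zeta^2$ updates, and $\|\theta\|$ stays polynomially bounded.

An initial configuration with no clusters then has stationary probability at least $\exp(-\mathrm{poly}(m,n))$. By (ii) and the holding probability, polynomially many steps give a sample with any prescribed inverse-polynomial error. By Hoeffding's inequality, polynomially many independent samples make every $\bar q$ sufficiently accurate with high probability.

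At termination $\|\langle q\rangle\|\le\zeta$. Lemma 3(b) then gives $\Pr(q\ne0)\le4n\zeta=1/2$. ∎

**Proof of Theorem 2.** Lemmas 1–3 make no assumption about the phases of the $t_p$. By (13), the lazy single-link Metropolis chain for $\pi$ has gap at least $\zeta^2/(4m)$.

To evaluate $\ln W(\sigma)$, keep only the terms of (7) with $|X|\le k$. By (8) the error is at most $am\,\mathrm e^{-k/\ell}$. The relevant link sets are connected in a graph of degree at most $s\ell$, so they can be listed in time $m\,\mathrm e^{O(k)}$. Each $\phi_X$ follows by inclusion–exclusion from matrices of dimension at most $2^k$. For a run of $N$ steps, taking $k=O(\ln(mN/\varepsilon))$ makes the accumulated error at most $\varepsilon/10$, at polynomial cost.

Tune the fields as in Theorem 1(iii), using this chain. Discarding samples with $q\ne0$ gives the required sampler.

For the partition function, use $Z=\Pr(q=0)\sum_\sigma\pi(\sigma)$. The first factor is at least $1/2$ and is estimated directly. For the second, choose a polynomially bounded integer $R\ge\max|\ln\pi|$ and use the standard annealing product

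$$\sum_\sigma\pi(\sigma)=2^m\prod_{j=0}^{R-1}\big\langle\pi^{1/R}\big\rangle_j ,$$

where $\langle\cdot\rangle_j$ is the average with weights $\pi^{j/R}$.

For $0\le\lambda\le1$, the weight $\pi^\lambda$ has interactions $\lambda\phi_X$ and penalty $\zeta^\lambda\ge\zeta$. The same gap bound therefore holds at every stage. Each observable $\pi^{1/R}$ lies in $[1/\mathrm e,\mathrm e]$, so polynomially many samples estimate every factor to relative error $\varepsilon/(10R)$. ∎

**Proof of Theorem 3.** (i) There is a constant $\delta>0$ with the following property [18]. Unless NP = RP, the optimum of Max-2SAT with $K$ clauses and at most three occurrences of each variable cannot be found to additive error $\delta K$ in randomized polynomial time.

Replace each clause $l_1\vee l_2$ by the two conjunctions $l_1\wedge y$ and $l_2\wedge\neg y$, where $y$ is a new variable. For a one-literal clause keep only the first. The optimum OPT is unchanged, and each variable still occurs at most three times.

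Represent each variable by a 12-cycle, and label its two dimer coverings true and false. For each occurrence, mark a link in the covering that makes the literal true, choosing the marked links site-disjoint. For each conjunction, join its two marked links by two rungs that respect the bipartition. The resulting squares are site-disjoint and are the only 4-cycles. Their Hamiltonians commute, so

$$Z=\sum_{\text{coverings}}\xi^{\,\#\text{flippable squares}},\qquad \xi=\mathrm e^{-\beta V}\cosh\beta .$$

We claim that the maximum number of flippable squares is OPT. A truth assignment gives a covering whose flippable squares are exactly the satisfied conjunctions.

Conversely, take any covering and flip each square in which both rungs are occupied. Every square now uses at most one rung. By parity, each 12-cycle meets either zero or two occupied rungs. In the first case it carries a truth value that agrees with all its flippable squares. In the second case at most one of its squares is flippable, and we choose the value that this square requires. The resulting assignment satisfies the conjunction of every flippable square, which proves the claim.

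For $\xi\ge1$ it follows that $\xi^{\rm OPT}\le Z\le2^m\xi^{\rm OPT}$, with $m=O(K)$. If $V<1$, then $\xi\to\infty$ as $\beta\to\infty$. At a sufficiently large constant $\beta$, a factor-2 estimate of $Z$ therefore determines OPT within $\delta K$.

(ii) Take an instance of the NP-hard Max-Cut problem with $N$ numbered vertices, none isolated, and let $k=\lceil2(N+1)/\beta\rceil+2$. Replace each vertex $v$ by a directed ring of length $k\deg v$. For each edge, pair $k$ links of one ring with $k$ links of the other, using each link once. Join the starting sites of paired links by an arrow toward the higher-numbered ring. Let $d$ be the out-degrees of this reference state.

Two physical states differ by the reversal of directed cycles, and no joining arrow lies on such a cycle. The physical states are therefore specified by the set $S$ of reversed rings. Give each pair energy $-1$ when exactly one of its links is reversed. Then

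$$Z=\sum_S\mathrm e^{\beta k\,\mathrm{cut}(S)}.$$

For any factor-2 estimate $\tilde Z$, the integer nearest to $\ln\tilde Z/(\beta k)$ is the maximum cut. ∎

We can now compare with earlier methods. The algorithm of Ref. [2] samples one winding sector. The loop moves of Refs. [3,4] change sectors, but are supported by benchmarks rather than bounds. Theorem 1 proves ergodicity over all sectors at every temperature, and polynomial relaxation under (6). Theorem 2 also covers signed and complex ring exchange, where those SSE methods do not apply. Theorem 3(i) shows that efficiency on all graphs and throughout parameter space, as envisaged in Ref. [2], is impossible for any method that approximates $Z$, unless NP = RP.

Among rigorous algorithms, Ref. [7] treats $\beta=0$, while Refs. [5,6] require an unconstrained Hilbert space. Chen and Liu [8] treat the disordered six-vertex model, among other applications, but we know of no way to bring overlapping, noncommuting ring exchanges under their hypotheses. Theorem 3(ii) shows that weakness and locality of the interaction cannot suffice on their own. Lemma 2 uses strong connectivity as the additional input.

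## IV. Conclusions and Outlook

Two local moves and a tuned charge penalty give an exact, ergodic SSE algorithm for ring-exchange models with a U(1) Gauss law. For $T\ge10s\ell^2J$ it relaxes in $O(m^2n^2)$ steps on every graph, with no assumption about the decay of correlations. In the same range, the partition function can be approximated in polynomial time for any phases of the ring exchange.

The guarantee has two limitations. First, the proven threshold lies far above the ordering temperatures found in Ref. [4], so it says nothing about the ground-state phase diagram. At low temperature the sweeping cluster update remains the practical tool. Second, the gap bound does not cover the QDM on nonbipartite lattices such as the triangular one. Moves A and B remain exact and ergodic there, with $q_v$ equal to the number of dimers at $v$ minus one, but the arrow representation behind Lemma 2 is lost. A polynomial bound for these $\mathbb Z_2$ models, and one for the whole critical phase of the square lattice, remain open.

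## References

[1] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).

[2] Z. Yan, Y. Wu, C. Liu, O. F. Syljuåsen, J. Lou, and Y. Chen, Phys. Rev. B **99**, 165135 (2019); arXiv:1809.05792.

[3] Z. Yan, *Global scheme of sweeping cluster algorithm to sample among topological sectors*, arXiv:2011.08457.

[4] B. Dabholkar, G. J. Sreejith, and F. Alet, *Re-entrance effect in the high-temperature critical phase of the quantum dimer model on the square lattice*, arXiv:2207.03301.

[5] R. L. Mann and T. Helmuth, J. Math. Phys. **62**, 022201 (2021).

[6] R. L. Mann, *Fast algorithms for stoquastic spin systems*, arXiv:2608.19489.

[7] M. Jerrum, A. Sinclair, and E. Vigoda, J. ACM **51**, 671 (2004).

[8] X. Chen and K. Liu, *An FPRAS for counting common bases of two matroids*, arXiv:2610.06724.

[9] OpenAI, *Approximate counting of common bases of two matroids*, preprint (2026), github.com/openai/math.

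[10] A. W. Sandvik and J. Kurkijärvi, Phys. Rev. B **43**, 5950 (1991).

[11] M. Hermele, M. P. A. Fisher, and L. Balents, Phys. Rev. B **69**, 064404 (2004).

[12] S. Chandrasekharan and U.-J. Wiese, Nucl. Phys. B **492**, 455 (1997).

[13] Z. Chen, A. Galanis, L. A. Goldberg, W. Perkins, J. Stewart, and E. Vigoda, Random Struct. Algorithms **58**, 294 (2021); A. Blanca, S. Cannon, and W. Perkins, *Fast and perfect sampling of subgraphs and polymer systems*, ACM Trans. Algorithms **20** (2024).

[14] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[15] A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, J. Funct. Anal. **232**, 222 (2006).

[16] Y. Shenfeld and R. van Handel, Proc. Amer. Math. Soc. **147**, 5385 (2019).

[17] R. Bubley and M. Dyer, Proc. 38th FOCS, 223 (1997); D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (AMS, 2017), Chaps. 13 and 14.

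[18] P. Berman and M. Karpinski, *On some tighter inapproximability results*, Proc. 26th ICALP, 200 (1999).
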